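# Hamiltonian friction in an ideal Bose gas: large data and the exact decay law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich, Gang and Soffer proved that a tracer particle in an ideal Bose condensate comes to rest if the initial data are small, and they bounded its momentum from above. We remove the smallness assumption when the Fourier transform of the coupling has no zeros. We also find the exact asymptotics, $P_t=p\,t^{-1-\gamma}+O(t^{-3/2+\varepsilon})$, where $\gamma\approx0.1607$ solves $\Gamma(\frac12-\gamma)=\sqrt\pi(1+2\gamma)\Gamma(1-\gamma)$. The vector $p$ vanishes only on a submanifold of data of codimension three.

## 1. Introduction

The model of [1] is

$$
M\dot X_t=P_t,\qquad \dot P_t=2\kappa\int\nabla W^{X_t}\operatorname{Re}\beta_t\,dx,\qquad i\dot\beta_t=-\tfrac12\Delta\beta_t+\kappa W^{X_t}.\tag{1.1}
$$

Here $M,\kappa>0$ and $W^X=W(\cdot-X)$. Throughout, $W$ is a real radial Schwartz function on $\mathbb R^3$ with $\hat W(0)=\int W\ne0$. We take $X_0=0$ and write $U_t=e^{it\Delta/2}$.

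### Previous results

The main theorem of Fröhlich, Gang and Soffer [1] assumes that $|P_0|$ and $\|(1+|x|)^3\beta_0\|_{L^2}$ are small. It gives $|P_t|\lesssim t^{-1/2-\delta}$ for some $\delta>0$, and $\|\beta_t-2\kappa\Delta^{-1}W^{X_t}\|_\infty\to0$.

The best result I know of is in their later paper [2, Theorem 2.1]. It is again for small data, and it allows every $\delta>0$ with

$$
\Omega(\delta):=\frac1\pi\int_0^1\frac{(1-r)^{-1/2}}{1+(1-r)^{1/2}}\Big[\frac{r^{-1/2}-r^{-\delta}}{1-2\delta}+r^{1/2-\delta}\Big]dr<1 .
$$

Numerically, the supremum of these $\delta$ is about $0.66$. The true rate is discussed heuristically in an appendix of [2]. Egli and Gang [4] obtained the same small-data bound for a model with an additional small quadratic coupling. The papers [5, 6] treat the interacting gas, which is a different model.

Whether the exponent is universal is asked in [1]. Fröhlich and Gang [3, Section 4, Remark (2)] conjectured that $|P_t|\sim t^{-1/2-\delta}$, with a single exponent $\delta>1/2$, for localized data of any size.

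### New results

We use two conditions on the coupling.

- **(W)** $\hat W(k)\neq0$ for all $k$. This is the Wiener condition of [7]. It holds, for example, for Gaussians.
- **(NR)** $iM\xi+\frac43\kappa^2\int_0^\infty e^{-i\xi t}\operatorname{Re}\langle W,U_tW\rangle\,dt\ne0$ for all real $\xi\neq0$.

The real part of the expression in (NR) is a positive multiple of $|\xi|^{1/2}\hat W(k)^2$, where $|k|^2=2|\xi|$. So (W) implies (NR). If $W$ decays exponentially, as in [1], then $\hat W$ is analytic, and (NR) fails for at most countably many values of $M/\kappa^2$.

Condition (NR) is implicit in [1, 2]. Their proofs rest on an expansion $K(t)=ct^{-1/2}+c't^{-1}+O(t^{-3/2})$ of the kernel in Lemma 2 below [2, Proposition 4.1]. That expansion makes the Laplace transform of $K$ bounded near each $i\xi\ne0$, which implies (NR).

Let $\mathcal D$ be the real Banach space of data $(P_0,\beta_0)$ with $\|\beta_0\|:=\|(1+|x|)\beta_0\|_{L^1}<\infty$. The data spaces of [1, 2, 3] embed continuously in $\mathcal D$. Let $\mathcal U\subset\mathcal D$ be the set of data for which $P_t\to0$. Let $\gamma\approx0.1607$ be the unique root in $(0,\frac12)$ of

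$$
\Gamma(\tfrac12-\gamma)=\sqrt\pi\,(1+2\gamma)\,\Gamma(1-\gamma).\tag{1.2}
$$

**Theorem.**

**(a)** *Under* (W), *$\mathcal U=\mathcal D$. Moreover, $P_t\to0$ for all finite-energy data $(P_0,\beta_0)\in\mathbb R^3\times\dot H^1$.*

**(b)** *Under* (NR), *$\mathcal U$ is an open neighbourhood of $0$. For each datum in $\mathcal U$ there are $X_\infty,A\in\mathbb R^3$ such that, for every $\varepsilon>0$, as $t\to\infty$,*

$$
\begin{gathered}
X_t=X_\infty+A\,t^{-\gamma}+O(t^{-1/2+\varepsilon}),\qquad
P_t=-M\gamma A\,t^{-1-\gamma}+O(t^{-3/2+\varepsilon}),\\
\|\beta_t-2\kappa\Delta^{-1}W^{X_t}\|_\infty=O(t^{-1/2}).
\end{gathered}
$$

**(c)** *Under* (NR), *$A:\mathcal U\to\mathbb R^3$ is a $C^1$ submersion. Hence $\{A=0\}$ is a $C^1$ submanifold of codimension three, and $A\neq0$ on an open dense subset of $\mathcal U$.*

So under (W), the conjecture of [3] holds with $\delta=\frac12+\gamma$ outside a submanifold of codimension three. On that submanifold the decay is faster.

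The number $\frac12+\gamma$ is exactly the excluded endpoint of the range in [2] (see the remark after Lemma 5). Even for small data, the endpoint bound, the asymptotic formula and its sharpness are new. I do not claim that $\mathcal U=\mathcal D$ when $\hat W$ has zeros.

The main new observation is that the nonlinear part of the memory kernel has a sign (Lemma 1(iv)). This gives a maximum principle (Section 3) and a weighted energy estimate (Section 4). A Mellin transform then gives the exponent (Section 5), and a duality argument gives sharpness (Section 6).

The linear memory equation, its kernel $K$, and the use of the differences $K(t-s)-K(t)$ come from [1, 2]. The idea of combining finiteness of the radiated energy with a Wiener condition comes from Komech, Spohn and Kunze [7].

## 2. The memory equation

Write $\langle t\rangle=1+|t|$ and $v=\dot X$. Multiplying $W$ and $\beta$ by constants, we reduce (1.1) to

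$$
m\dot v=-\operatorname{Re}\nabla(W*\beta_t)(X_t),\qquad i\dot\beta=-\tfrac12\Delta\beta+W^{X_t},
$$

where $m>0$ and $\rho:=W*W$ has integral $6\pi^{3/2}$. Then

$$
\beta_t=U_t\beta_0+b_t,\qquad b_t=-i\int_0^tU_{t-s}W^{X_s}ds .
$$

Put $G(\tau,x)=\operatorname{Im}U_\tau\rho(x)$ and $h_{\beta_0}(t,x)=-\operatorname{Re}\nabla U_t(W*\beta_0)(x)$. The particle obeys

$$
m\dot v_t+\int_0^t\nabla G(\tau,X_t-X_{t-\tau})\,d\tau=h_{\beta_0}(t,X_t).\tag{2.1}
$$

The kernel $(2\pi it)^{-3/2}e^{i|x-y|^2/2t}$ of $U_t$ gives $\|U_t\varphi\|_\infty\lesssim\langle t\rangle^{-3/2}$ for Schwartz $\varphi$. Letting at most one derivative fall on the kernel, and the others on $W$, it also gives

$$
|\nabla^jh_{\beta_0}(t,x)|\le C_j\|\beta_0\|\min\{\langle t\rangle^{-3/2},\ \langle t\rangle^{-5/2}(1+|x|)\}.\tag{2.2}
$$

The nonlinearities in (2.1) are globally Lipschitz, so Picard iteration gives a unique global solution. Its acceleration $\dot v$ is bounded. The same holds for $\beta_0\in\dot H^1$, since $h_{\beta_0}$ and its derivatives are then bounded.

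Define $f$ and $N$ by

$$
f(\tau)=\tfrac23\operatorname{Re}U_\tau\rho(0),\qquad G(\tau,x)=G(\tau,0)-\tfrac12f'(\tau)|x|^2+N(\tau,x).\tag{2.3}
$$

Since $G$ is radial and $\Delta G(\tau,0)=-3f'(\tau)$, the function $N$ vanishes to fourth order at $x=0$. After an integration by parts, (2.1) becomes

$$
\mathcal LX=h_{\beta_0}(t,X_t)-\mathcal N_t,\qquad \mathcal N_t:=\int_0^t\nabla N(\tau,X_t-X_{t-\tau})\,d\tau,\tag{2.4}
$$

where

$$
\mathcal LX:=m\dot v-\int_0^tf'(\tau)(X_t-X_{t-\tau})\,d\tau=m\dot v+f*v-fX .
$$

Convolutions of functions on $[0,\infty)$ are taken over $[0,t]$.

For $\tau>0$ set

$$
\phi=\frac{|x|^2}{2\tau},\qquad R(\phi)=1-\cos\phi+\phi-\sin\phi,
$$

$$
N_*=\tfrac32\tau^{-3/2}R(\phi),\qquad D=\tau^{-3/2}\min(\phi,\phi^2).
$$

**Lemma 1.** *Let $\rho$ be any real radial Schwartz function with integral $6\pi^{3/2}$, and define $G,f,N$ as above.*

(i) *$\int_0^\infty f=0$. As $\tau\to\infty$, $f$ has an asymptotic expansion $-\tau^{-3/2}+c_1\tau^{-5/2}+c_2\tau^{-7/2}+\cdots$, which may be differentiated termwise.*

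(ii) *For $\tau\ge0$,*

$$
|N|+\langle\tau\rangle|\partial_\tau N|+|x||\nabla N|\lesssim\min\{\langle\tau\rangle^{-5/2}|x|^2,\ \langle\tau\rangle^{-7/2}|x|^4\}.
$$

*If $|x|^2\le L\langle\tau\rangle$ and $j\le3$, then $|\nabla^jN|\le C_L\langle\tau\rangle^{-7/2}|x|^{4-j}$.*

(iii) *For $\tau\geq1$,*

$$
|N-N_*|+\tau|\partial_\tau(N-N_*)|\lesssim(\tau^{-1}+\tau^{-2}|x|^2)\,D .
$$

(iv) *$N_*\gtrsim D$ and $-\partial_\tau(\tau N_*)\gtrsim D$. There are $c_0,\tau_0,\varepsilon_0>0$ such that*

$$
N\ge0\quad\text{and}\quad-\partial_\tau(\tau N)\ge c_0D\qquad\text{whenever }\tau\ge\tau_0,\ |x|\le\varepsilon_0\tau .
$$

*Proof.* We have

$$
\int_0^Tf=c\int\hat\rho(k)\,|k|^{-2}\sin(T|k|^2/2)\,dk,
$$

which tends to $0$ by the Riemann–Lebesgue lemma. For $\tau\le1$ all derivatives of $G$ are bounded, and (ii) follows from Taylor's formula.

For $\tau\geq1$ put $\lambda=1/\tau$ and $y=x/\sqrt\tau$. Then

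$$
U_\tau\rho(x)=-\tfrac32(1+i)\tau^{-3/2}e^{i|y|^2/2}\alpha(\lambda,y),
$$

$$
\alpha(\lambda,y)=\frac1{6\pi^{3/2}}\int\cos(\sqrt\lambda\,y\cdot z)\,e^{i\lambda|z|^2/2}\rho(z)\,dz .
$$

The function $\alpha$ is smooth on $[0,1]\times\mathbb R^3$ and bounded, and $\alpha(0,y)=1$. Setting $y=0$ gives the expansion in (i).

It also follows that $N=\tau^{-3/2}n(\lambda,y)$ and $N_*=\tau^{-3/2}n(0,y)$, where $n$ is smooth and vanishes to fourth order at $y=0$. The operator $\tau\partial_\tau$ acts on $n$ as $-\frac32-\lambda\partial_\lambda-\frac12y\cdot\nabla_y$. For bounded $y$, Taylor's formula gives (ii) and (iii).

For $|y|\ge1$ we have

$$
|\alpha-1|+|\lambda\partial_\lambda\alpha|+|y||\nabla_y\alpha|\lesssim\lambda|y|^2.
$$

Hence $|n|+|\lambda\partial_\lambda n|+|y||\nabla_yn|\lesssim|y|^2$. The same expression with $n-n(0,\cdot)$ in place of $n$ is $\lesssim\lambda|y|^4$. This completes (ii) and (iii).

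For (iv), $R$ is positive for $\phi>0$ and comparable to $\min(\phi,\phi^2)$. Also

$$
-\partial_\tau(\tau N_*)=\tfrac32\tau^{-3/2}\big(\tfrac12R+\phi R'\big),\qquad R'=1+\sqrt2\sin(\phi-\tfrac\pi4).
$$

On $[0,3\pi/2]$ we have $R'\ge0$. For $\phi\ge3\pi/2$,

$$
\tfrac12R+\phi R'\ge(\tfrac32-\sqrt2)\phi-\tfrac12(\sqrt2-1)\ge0.04\,\phi .
$$

This proves the claims for $N_*$. Those for $N$ follow from (iii). ∎

Return to $\rho=W*W$. Since $\hat\rho\ge0$, the even function $f$ is positive definite. Let $\tilde f$ be its Laplace transform and $\hat f$ its Fourier transform on $\mathbb R$. By Lemma 1(i),

$$
\tilde f(z)=\int_0^\infty(e^{-zt}-1)f(t)\,dt=2\sqrt{\pi z}+O(|z|)\qquad(\operatorname{Re}z\ge0).
$$

Therefore

$$
0\le\hat f(\xi)=2\sqrt{2\pi|\xi|}+O(|\xi|).\tag{2.5}
$$

Condition (NR) says that $im\xi+\tilde f(i\xi)\neq0$ for $\xi\ne0$.

**Lemma 2** (compare [2, Proposition 4.1]). *Assume* (NR). *Let $K$ solve $mK'+f*K=0$ with $K(0)=1/m$. Then, as $t\to\infty$,*

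$$
K(t)=\frac1{2\pi}t^{-1/2}+O(t^{-3/2}),\qquad K'(t)=O(t^{-3/2}).
$$

*Proof.* Multiplying the equation by $K$ and using positive definiteness shows that $|K|\le1/m$. The Laplace transform of $K$ is $1/(mz+\tilde f(z))$, which is $O(|z|^{-1/2})$ near $0$. By (NR) and dominated convergence, the Fourier transform of $K1_{t>0}$ is $1/(im\xi+\tilde f(i\xi))$.

Let $a=\pm\frac12$, and let $p\in C_c^\infty(\mathbb R)$ have Taylor series $\sum p_n(i\xi)^n$. The inverse Fourier transform of $(i\xi)^ap(\xi)$ is the convolution of the distribution $t_+^{-a-1}/\Gamma(-a)$ with a Schwartz function. So it decays rapidly at $-\infty$, and at $+\infty$ it has the differentiable expansion

$$
\sum_n p_n\,t^{-a-1-n}/\Gamma(-a-n).\tag{2.6}
$$

By Borel's lemma, choose $p$ so that (2.6) with $a=\frac12$ is the expansion of $f$. Then $p(0)=2\sqrt\pi$, and $\tilde f(i\xi)-(i\xi)^{1/2}p$ is smooth and vanishes at $0$. Thus $im\xi+\tilde f(i\xi)=(i\xi)^{1/2}p+i\xi q$ with $q$ smooth. Near $0$,

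$$
\frac1{im\xi+\tilde f(i\xi)}=\frac{(i\xi)^{-1/2}p-q}{p^2-i\xi q^2}.
$$

Away from $0$ the left side is smooth, by (NR). At infinity it is a symbol of order $-1$, because $\tilde f(i\xi)$ is one by integration by parts.

The left side therefore equals $(i\xi)^{-1/2}p^\sharp+q^\sharp$. Here $p^\sharp\in C_c^\infty$ with $p^\sharp(0)=1/(2\sqrt\pi)$, and $q^\sharp$ is a smooth symbol. The inverse transform of $q^\sharp$ decays rapidly at infinity, with all derivatives. Now apply (2.6) with $a=-\frac12$. ∎

## 3. Proof of (a): a maximum principle

**Step 1. Energy bounds.** For data in $\mathcal D$, put $V(t,x)=\operatorname{Re}U_t(W*\beta_0)(x)$. Direct differentiation gives

$$
\frac d{dt}\Big[\frac m2|v_t|^2+\frac14\|\nabla b_t\|_{L^2}^2+\operatorname{Re}\int W^{X_t}b_t+V(t,X_t)\Big]=(\partial_tV)(t,X_t).
$$

We have $|V|+|\partial_tV|\lesssim\langle t\rangle^{-3/2}$. By Sobolev's inequality, $|\int W^Xb|\lesssim\|\nabla b\|_{L^2}$. So $v_t$ and $\|\nabla b_t\|_{L^2}$ are bounded.

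For $\beta_0\in\dot H^1$, the same bounds follow from conservation of $\frac m2|v|^2+\frac14\|\nabla\beta\|_{L^2}^2+\operatorname{Re}\int W^X\beta$.

**Step 2. A limit path.** Let $u=\limsup|v_t|$, and choose $t_n\to\infty$ with $|v_{t_n}|\to u$. Since $\dot v$ is bounded, a subsequence of the paths $s\mapsto X_{t_n+s}-X_{t_n}$ converges in $C^1_{\rm loc}(\mathbb R)$ to a path $Y$.

This path has Lipschitz derivative, $Y_0=0$, and $|\dot Y_s|\le u=|\dot Y_0|$. Hence

$$
0\le u^2s^2-|Y_s|^2\lesssim\min(s^2,|s|^3).\tag{3.1}
$$

**Step 3. The limit path does not radiate.** Let $\hat\varphi\in C_c^\infty(\mathbb R^3)$. By (W), $\varphi=\psi*W$ with $\psi$ Schwartz. Then

$$
\int_0^T(U_{t-s}\Delta\varphi)(x-X_s)\,ds=\sum_j\big(U_t\partial_j\psi*i\partial_jU_{-T}b_T\big)(x).
$$

By Step 1, along some sequence $T\to\infty$ the functions $i\partial_jU_{-T}b_T$ have weak limits $\Theta_j\in L^2$. So the integral over $[0,\infty)$ equals $\sum_jU_t\partial_j\psi*\Theta_j$.

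This function tends to $0$ uniformly in $x$ as $t\to\infty$. For Schwartz $\Theta_j$ this is the dispersive estimate, and the general case follows by approximation in $L^2$. Take $(t,x)=(t_n,X_{t_n})$. Dominated convergence gives

$$
\int_{\mathbb R}(U_{-s}\Delta\varphi)(-Y_s)\,ds=0.\tag{3.2}
$$

**Step 4. The limit path is constant.** Choose a real radial $\rho_1$ with $\hat\rho_1\in C_c^\infty$ and integral $6\pi^{3/2}$. Put $\rho_\epsilon=\epsilon^{-3}\rho_1(\cdot/\epsilon)$, and let $G_\epsilon,f_\epsilon,N_\epsilon$ be the associated kernels.

The function $\partial_\tau G_\epsilon=\frac12\operatorname{Re}U_\tau\Delta\rho_\epsilon$ is even in $\tau$ and in $x$. So (3.2) gives $\int_{\mathbb R}\partial_\tau G_\epsilon(|s|,Y_s)\,ds=0$. Moreover,

$$
\int_0^\infty\partial_\tau G_\epsilon(\tau,0)\,d\tau=0,\qquad\int_0^\infty\tau^2f_\epsilon''\,d\tau=2\int_0^\infty f_\epsilon=0 .
$$

Inserting (2.3), we obtain

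$$
\int_{\mathbb R}\Big[-\tfrac12f_\epsilon''(|s|)\,(u^2s^2-|Y_s|^2)-\partial_\tau N_\epsilon(|s|,Y_s)\Big]ds=0 .
$$

Now $f_\epsilon(\tau)=\epsilon^{-3}f_1(\tau/\epsilon^2)$ and $N_\epsilon(\tau,x)=\epsilon^{-3}N_1(\tau/\epsilon^2,x/\epsilon)$. By Lemma 1(i), (ii) and (3.1), the integrand is $O(\min(|s|^{-1/2},|s|^{-3/2}))$, uniformly in $\epsilon$. Letting $\epsilon\to0$ and using Lemma 1(i), (iii), we get

$$
\int_{\mathbb R}\Big[\tfrac{15}8|s|^{-7/2}(u^2s^2-|Y_s|^2)-\partial_\tau N_*(|s|,Y_s)\Big]ds=0 .
$$

The first term is nonnegative by (3.1). By Lemma 1(iv),

$$
-\partial_\tau N_*=\tau^{-1}\big(N_*-\partial_\tau(\tau N_*)\big)>0\qquad\text{unless }x=0.
$$

Hence $Y\equiv0$, and so $u=0$. This proves (a). ∎

## 4. A weighted energy estimate

From now on we assume only (NR). The next proposition covers both (2.4) and the linear equation needed in Section 6.

**Proposition 3.** *Let $\theta\in\{0,1\}$ and $\sigma_0\in\{\frac14,\frac12\}$. Let $X\in C^2[0,\infty)$, with $X_0=0$, solve*

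$$
m\dot v+f*v=F:=fX-\theta\mathcal N+g,\tag{4.1}
$$

*where $g$ is continuous and $|g_t|\lesssim\langle t\rangle^{-3/2-\sigma_0}+\langle t\rangle^{-5/2}|X_t|$. If $\theta=1$, assume also that $v_t\to0$. Then there are $X_\infty,A\in\mathbb R^3$ such that, for every $\sigma<\sigma_0$,*

$$
X_t=X_\infty+At^{-\gamma}+O(t^{-\sigma}),\qquad v_t=-\gamma At^{-1-\gamma}+O(t^{-1-\sigma}).
$$

The proof occupies this section and the next. Constants may depend on the solution, but not on the time $T$ below.

**Lemma 4.** *Under these hypotheses,*

$$
\sup_t\,\langle t\rangle|v_t|^2+\int_0^\infty\langle t\rangle^{1/2}|v_t|^2dt<\infty .
$$

*Proof.* In this proof we write

$$
\|u\|_p=\|\langle t\rangle^{1/4}u\|_{L^p(0,T)},\qquad \mathcal H_T=\|v\|_2^2+\langle T\rangle|v_T|^2 .
$$

Call a quantity *negligible* if, for every $\nu>0$, its modulus is at most $\nu\mathcal H_T+C_\nu$ for all $T$. Examples are $\|v\|_2$, $\int_0^T|v|^2$ and $\langle T\rangle^{1/2}|v_T|^2$. Since $|X_t|\lesssim\langle t\rangle^{1/4}\|v\|_2$ for $t\le T$, another example is

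$$
\int_0^T\langle t\rangle^{-3/2}|X||v|\lesssim\|v\|_2\Big(\int_0^T|v|^2\Big)^{1/2}.\tag{4.2}
$$

We will multiply (4.1) by $\langle t\rangle v_t$ and integrate over $[0,T]$.

**Step 1. The velocity varies slowly.** We claim that, for every $\nu>0$,

$$
\|\dot v\|_p\le\nu\|v\|_p+C_\nu\qquad(p=2,4).\tag{4.3}
$$

If $\theta=1$, then $v_t\to0$ implies

$$
\epsilon(t):=\sup_{0<\tau\le t}\frac{|X_t-X_{t-\tau}|}{\tau}\to0 .
$$

For $x=X_t-X_{t-\tau}$, Lemma 1(ii) gives

$$
|\nabla N|\lesssim\langle\tau\rangle^{-5/2}\min\{1,\epsilon(t)^2\langle\tau\rangle\}\,|x|\le\epsilon(t)^{1/4}\langle\tau\rangle^{-19/8}\int_{t-\tau}^t|v| .
$$

Put $k(t)=\langle t\rangle^{-11/8}$. It follows that $|\mathcal N_t|\lesssim\epsilon(t)^{1/4}(k*|v|)(t)$. Also $\langle t\rangle^{-3/2}|X_t|\le\langle t\rangle^{-1/8}(k*|v|)(t)$. So, for either value of $\theta$,

$$
|F_t|\le\eta(t)\,(k*|v|)(t)+C\langle t\rangle^{-7/4},
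$$

where $\eta$ is bounded and tends to $0$.

Duhamel's formula gives

$$
v=mKv_0+K*F,\qquad\dot v=mK'v_0+F/m+K'*F.\tag{4.4}
$$

Both $\langle t\rangle^{1/4}k$ and $\langle t\rangle^{1/4}K'$ are integrable. So convolution with $k$ or $K'$ is bounded in $\|\cdot\|_p$, uniformly in $T$. This proves (4.3).

**Step 2. The nonlinearity is dissipative.** For $\theta=1$ we claim that

$$
\int_0^T\langle t\rangle v_t\cdot\mathcal N_t\,dt\ge-C.\tag{4.5}
$$

Differentiate $\langle t\rangle N(t-s,X_t-X_s)$ in $t$ and integrate over $0<s<t<T$. This shows that the left side of (4.5) equals

$$
\langle T\rangle\int_0^TN(\tau,X_T-X_{T-\tau})\,d\tau+\int_0^T\!\!\int_0^t\big(-N-\langle t\rangle\partial_\tau N\big)(\tau,X_t-X_{t-\tau})\,d\tau\,dt .
$$

Fix $L\ge\tau_0$. Choose $T_1\ge2L$ such that $\epsilon(t)\le\min(\varepsilon_0,L^{-1/2})$ for $t\ge T_1$. We may assume $T\geq T_1$. The region $t\le T_1$ contributes a constant, so we consider only $t\geq T_1$.

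For $\tau\le\tau_0$ we have $|N|+|\partial_\tau N|\lesssim\int_{t-\tau_0}^t|v|^4$. These values of $\tau$ contribute at least $-C_0\|v\|_4^4$ to the two integrals, with $C_0$ independent of $L$.

For $\tau\geq\tau_0$, Lemma 1(iv) shows that the first integrand is nonnegative, and that

$$
-N-\langle t\rangle\partial_\tau N=-\frac{\langle t\rangle}\tau\partial_\tau(\tau N)+\Big(\frac{\langle t\rangle}\tau-1\Big)N\ge c_0\frac{\langle t\rangle}\tau D\ge0 .
$$

Keep only $\tau\in[L,2L]$, and put $\bar v^\tau_t=(X_t-X_{t-\tau})/\tau$. In this range $\phi\le1$, so the lower bound equals $\frac{c_0}4\langle t\rangle\tau^{-1/2}|\bar v_t^\tau|^4$.

Since $|v_t-\bar v_t^\tau|\le\int_{t-2L}^t|\dot v|$, estimate (4.3) gives

$$
\|1_{t\ge T_1}\bar v^\tau\|_4\ge\tfrac12\|v\|_4-C_L .
$$

So the left side of (4.5) is at least $(c\sqrt L-C_0)\|v\|_4^4-C_L'$, where $c>0$ does not depend on $L$. Taking $L$ large proves (4.5).

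**Step 3. A lower bound for the symmetric linear part.** Put $w=\langle t\rangle^{1/2}v\,1_{[0,T]}$ and

$$
Q=\iint_{s<t}f(t-s)\,w_t\cdot w_s\,ds\,dt=\frac1{4\pi}\int\hat f\,|\hat w|^2d\xi .
$$

By (2.5), we can choose a real Schwartz function $\chi$ with $\int\chi=1$ and $\hat f\ge0.95\cdot2\sqrt{2\pi|\xi|}\,|\hat\chi|^2$. Let $u=\chi*w$, with the convolution taken on $\mathbb R$. Plancherel's theorem and the identity $\int_0^\infty(1-\cos\xi\tau)\tau^{-3/2}d\tau=\sqrt{2\pi|\xi|}$ give

$$
\frac Q{0.95}\ge\iint_{s<t}\frac{|u_t-u_s|^2}{2(t-s)^{3/2}}\,ds\,dt\ge\iint_{s<0<t}\frac{|u_t-u_s|^2}{2(1+t-s)^{3/2}}\,ds\,dt .
$$

The marginals of the measure in the last integral are $\langle t\rangle^{-1/2}dt$ and $\langle s\rangle^{-1/2}ds$. Also $w_s=0$ for $s<0$. By the triangle inequality,

$$
(Q/0.95)^{1/2}\ge\|v\|_2-2E,\qquad E:=\|\langle t\rangle^{-1/4}(u-w)\|_{L^2(\mathbb R)} .
$$

Now $w-u=\chi_1*w'$, where $\chi_1(t)=1_{t>0}-\int_{-\infty}^t\chi$ is bounded and rapidly decreasing. Including the jumps of $w$ at $0$ and $T$, we get

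$$
E\lesssim\|\dot v\|_2+\|v/\langle t\rangle\|_2+|v_0|+\langle T\rangle^{1/4}|v_T| .
$$

By (4.3), $E^2$ is negligible. Hence

$$
Q\ge0.9\,\|v\|_2^2-\text{negligible}.\tag{4.6}
$$

**Step 4. The remaining linear terms.** Put $I=\int_0^T\langle t\rangle v\cdot(f*v-fX)\,dt$. Then

$$
I-Q=\iint_{0<s<t<T}f(t-s)\Big(\langle t\rangle-\sqrt{\langle t\rangle\langle s\rangle}\Big)v_t\cdot v_s\,ds\,dt-\int_0^T\langle t\rangle f\,v\cdot X\,dt .
$$

In the first term, replace $f(\tau)$ by $-\tau^{-3/2}$. The bracket lies between $0$ and $t-s$, and $\tau|f(\tau)+\tau^{-3/2}|$ is integrable. So the error is $O(\int_0^T|v|^2)$, which is negligible.

In the second term, replace $f(t)$ by $-\langle t\rangle^{-3/2}$. The error is negligible by (4.2).

Put $r=\langle s\rangle/\langle t\rangle$ and $q(r)=(1-\sqrt r)(1-r)^{-3/2}$. Up to negligible terms,

$$
I-Q=\frac14\int_0^T\langle t\rangle^{-1/2}v\cdot X\,dt-\iint_{0<s<t<T}\langle t\rangle^{-1/2}\big(q(r)-\tfrac34\big)v_t\cdot v_s\,ds\,dt .
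$$

The first integral is nonnegative, by integration by parts. Also $q>\frac34$, because $q^{-2}=(1+\sqrt r)^3(1-\sqrt r)\le\frac{27}{16}<\frac{16}9$.

Define $y(\langle t\rangle)=\langle t\rangle^{1/4}|v_t|$ for $0\le t\le T$, and $y=0$ elsewhere. The modulus of the double integral is at most

$$
\int_0^1r^{-1/4}\big(q-\tfrac34\big)\int_0^\infty y(t)y(rt)\,dt\,dr\le\Big(\int_0^1r^{-3/4}q\,dr-3\Big)\|v\|_2^2 .
$$

Substituting $r=\sin^4\vartheta$,

$$
\int_0^1r^{-3/4}q\,dr=4\int_0^{\pi/2}(1+\sin^2\vartheta)^{-3/2}d\vartheta=2\int_0^{\pi/2}(1+\sin^2\vartheta)^{1/2}d\vartheta\le\pi\sqrt{3/2}<3.85 .
$$

The second equality follows by differentiating $\sin\vartheta\cos\vartheta\,(1+\sin^2\vartheta)^{-1/2}$. The inequality after it is Cauchy–Schwarz. Together with (4.6), this gives

$$
I\ge0.05\,\|v\|_2^2-\text{negligible}.\tag{4.7}
$$

**Step 5. Conclusion.** Up to negligible terms, $m\int_0^T\langle t\rangle v\cdot\dot v$ equals $\frac m2\langle T\rangle|v_T|^2$. The term $\int_0^T\langle t\rangle v\cdot g$ is negligible, by (4.2) and the bound $\int_0^T\langle t\rangle^{-3/4}|v|\le\|v\|_2$.

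So (4.1), (4.5) and (4.7) give

$$
\tfrac m2\langle T\rangle|v_T|^2+0.05\,\|v\|_2^2\le\nu\mathcal H_T+C_\nu
$$

for every $\nu>0$. Taking $\nu$ small shows that $\mathcal H_T$ is bounded. ∎

## 5. The exact asymptotics

Let $\mathrm B$ denote the Beta function. For $|\operatorname{Re}a|<\frac12$ put

$$
\Lambda(a)=-\frac{\Gamma(a-\frac12)}{2\sqrt\pi\,\Gamma(a+1)}=\frac{\mathrm B(a+\frac12,\frac12)}{\pi(1-2a)} .
$$

Equation (1.2) says that $\Lambda(-\gamma)=1$. By Stirling's formula, $\Lambda(a)=O(|a|^{-3/2})$ as $|\operatorname{Im}a|\to\infty$.

**Lemma 5.** *In this strip, $1-\Lambda$ has exactly two zeros, $0$ and $-\gamma$. Both are simple, and $0<\gamma<\frac14$.*

*Proof.* Write $(1-r)^{-1/2}=\sum d_nr^n$, so that $d_0=1$ and $0<d_n\le1$. Then $\mathrm B(a+\frac12,\frac12)=\sum d_n/(a+n+\frac12)$, and this equals $\pi$ at $a=0$. Hence

$$
(1-2a)(\Lambda(a)-1)=a\,(2-S(a)),\qquad S(a)=\frac1\pi\sum_{n\geq0}\frac{d_n}{(n+\frac12)(a+n+\frac12)} .
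$$

If $a$ is not real, then $\operatorname{Im}S(a)\ne0$. On the real interval, $S'<0$. Finally, $S(0)\le\pi/2<2$ and $S(-\frac14)\geq8/\pi>2$. ∎

*Remark.* For $a=\frac12-\delta\in(-\frac12,0)$, evaluating the Beta integrals in $\Omega$ gives

$$
\Omega(\delta)-1=(\Lambda(a)-1)\Big(1-\frac1{\pi a(1-2a)\Lambda(a)}\Big).
$$

The last factor is positive. So for $\frac12<\delta<1$, the condition $\Omega(\delta)<1$ of [2] holds exactly when $\delta<\frac12+\gamma$.

### Proof of Proposition 3

Put $J(t)=\int_0^tK$, $K_*(t)=t^{-1/2}/(2\pi)$ and $J_*(t)=t^{1/2}/\pi$. For a kernel $k$, extended by zero to negative times, define

$$
\Pi_kF(t)=\int_0^\infty\big(k(t-s)-k(t)\big)F_s\,ds .
$$

For $-1<\operatorname{Re}p<0$ and $c=\pm\frac12$ we have

$$
\int_0^\infty\big(1-(1-r)^c1_{r<1}\big)r^{p-1}dr=-\mathrm B(p,c+1).
$$

Therefore, for $|\operatorname{Re}a|<\frac12$,

$$
\Pi_{J_*}(-s^{a-3/2})=\Lambda(a)\,t^a,\qquad\Pi_{K_*}(-s^{a-3/2})=a\Lambda(a)\,t^{a-1}.\tag{5.1}
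$$

These integrals converge absolutely. So by scaling, for real $a$ with $|a|<\frac12$,

$$
|F_s|\lesssim s^{a-3/2}\ \Longrightarrow\ |\Pi_{J_*}F|+t|\Pi_{K_*}F|\lesssim t^a.\tag{5.2}
$$

We also need the following comparison, for $0\le a<\frac12$ and $t\ge2$:

$$
|F_s|\lesssim\langle s\rangle^{a-3/2}\ \Longrightarrow\ |\Pi_{J-J_*}F|+t|\Pi_{K-K_*}F|\lesssim t^{a-1/2}.\tag{5.3}
$$

To prove it, note from Lemma 2 that $K_1=K-K_*$ is integrable and is $O(t^{-3/2})$. Thus $J-J_*=j_0+J_1$, with $j_0$ constant and $J_1=O(\langle t\rangle^{-1/2})$. We have

$$
\Pi_{K-K_*}F=K_1*F-K_1(t)\int_0^\infty F,\qquad\Pi_{J-J_*}F=J_1*F-J_1(t)\int_0^\infty F-j_0\int_t^\infty F .
$$

Splitting the convolutions at $t/2$ gives (5.3).

Finally, $\int_{t-\tau}^t\langle s\rangle^{-b}ds\lesssim\tau\langle t\rangle^{-b}$ for $0\le b<1$. So Lemma 1(ii) gives

$$
|v_t|\lesssim\langle t\rangle^{-b}\ \Longrightarrow\ |\mathcal N_t|\lesssim\langle t\rangle^{1/2-3b}.\tag{5.4}
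$$

**Step 1. The leading term cancels.** Lemma 4 and Cauchy–Schwarz give

$$
|X_t-X_{t-\tau}|\lesssim\min\{\tau\langle t\rangle^{-1/2},\ \tau^{1/2}\langle t\rangle^{-1/4}\}.
$$

In particular $X_t=O(t^{1/4})$. Use $|\nabla N|\lesssim\langle\tau\rangle^{-7/2}|x|^3$ and split the integral at $\tau=\sqrt t$. This gives $\mathcal N_t=O(\langle t\rangle^{-5/4})$, and hence $F_t=O(\langle t\rangle^{-5/4})$.

Integrating (4.4) yields

$$
X_t=J(t)\Big(mv_0+\int_0^\infty F\Big)+\Pi_JF(t).
$$

By (5.2) and (5.3), $\Pi_JF=O(t^{1/4})$. Since $J\sim t^{1/2}/\pi$, the bracket must vanish. Thus

$$
X=\Pi_JF,\qquad v=\Pi_KF.\tag{5.5}
$$

Consequently $v_t=O(t^{-3/4})$. By (5.4), $\mathcal N_t=O(t^{-7/4})$.

**Step 2. A scale-invariant equation.** Write $F_s=-s^{-3/2}X_s+F^1_s$. Then $|F_s^1|\lesssim s^{-7/4}$ on $(0,\infty)$. Define

$$
\mathcal RX(t):=\Pi_{J_*}(-s^{-3/2}X)(t)=\frac1\pi\int_0^\infty\Big(1-\sqrt{(1-r)_+}\Big)r^{-3/2}X_{rt}\,dr,
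$$

and put $E=X-\mathcal RX$. By (5.2), (5.3) and (5.5), $E_t=O(t^{-1/4})$ at infinity. Near zero $E_t=O(t^{1/2})$, because $\int_0^\infty s^{-3/2}|X_s|\,ds<\infty$.

Let $\mathcal MX(a)=\int_0^\infty X_t\,t^{-a-1}dt$ be the Mellin transform. For $\frac14<\operatorname{Re}a<\frac12$, Fubini's theorem and (5.1) give $\mathcal M(\mathcal RX)=\Lambda\,\mathcal MX$. Hence $(1-\Lambda)\mathcal MX=\mathcal ME$. Mellin inversion, applied to $\mathcal RX$, gives

$$
X_t-E_t=\frac1{2\pi i}\int_{\operatorname{Re}a=3/8}\frac{\Lambda(a)\,\mathcal ME(a)}{1-\Lambda(a)}\,t^a\,da .\tag{5.6}
$$

The function $\mathcal ME$ is holomorphic for $-\frac14<\operatorname{Re}a<\frac12$ and bounded on closed substrips. Also $\Lambda=O(|a|^{-3/2})$. So we may move the contour to $\operatorname{Re}a=-\sigma$, for any $\sigma\in(\gamma,\frac14)$. By Lemma 5 we cross at most two poles, both simple, and we obtain

$$
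X_t=X_\infty+At^{-\gamma}+O(t^{-\sigma})\qquad(t>0).\tag{5.7}
$$

**Step 3. The remainder and the velocity.** We now know that $X$ is bounded, so $F_t=O(\langle t\rangle^{-3/2})$. Then (5.2), (5.3) and (5.5) give $v_t=O(t^{-1})$. By (5.4) with $b=5/6$, we get $\mathcal N_t=O(t^{-2})$.

Hence $|F^1_s|\lesssim s^{-3/2-\sigma}$ and $E_t=O(t^{-\sigma})$ for every $\sigma\in(\gamma,\sigma_0)$. Moving the contour in (5.6) further gives (5.7) for all these $\sigma$. Therefore

$$
F_s=-X_\infty s^{-3/2}-As^{-3/2-\gamma}+O(s^{-3/2-\sigma}).
$$

By (5.3) and (5.5), $v=\Pi_{K_*}F+O(t^{-3/2})$. Applying (5.1) and (5.2) gives $v_t=-\gamma At^{-1-\gamma}+O(t^{-1-\sigma})$. ∎

### The asymptotics in (b)

For data in $\mathcal U$, estimate (2.2) shows that Proposition 3 applies to (2.4), with $\theta=1$ and $\sigma_0=\frac12$. This gives the expansions of $X_t$ and $P_t$.

For the field, put $\Sigma_\tau=-i\int_\tau^\infty U_sW\,ds$. Then $\Sigma_0=2\Delta^{-1}W$, and $\|\Sigma_\tau\|_\infty+\|\nabla\Sigma_\tau\|_\infty\lesssim\langle\tau\rangle^{-1/2}$. Integrating $\frac d{ds}\Sigma_{t-s}^{X_s}$ over $[0,t]$ gives

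$$
\beta_t-\Sigma_0^{X_t}=U_t\beta_0-\Sigma_t+\int_0^tv_s\cdot\nabla\Sigma_{t-s}^{X_s}\,ds .
$$

Since $|v_s|\lesssim\langle s\rangle^{-1-\gamma}$, the right side is $O(t^{-1/2})$ in $L^\infty$.

## 6. Openness and sharpness

### Smooth dependence on the data

Let $\mathcal X$ be the Banach space of $C^1$ paths $Z$ with $Z_0=0$, and let $\mathcal F$ be the Banach space of continuous paths $g$, with finite norms

$$
\|Z\|_{\mathcal X}=\sup_t\,\langle t\rangle^{3/4}|\dot Z_t|,\qquad\|g\|_{\mathcal F}=\sup_t\,\langle t\rangle^{7/4}|g_t| .
$$

An additional subscript $T$ means that the supremum is taken over $[0,T]$.

For $u\in\mathbb R^3$ and $g\in\mathcal F$, let $Z=\mathcal S(u,g)$ solve $\mathcal LZ=g$ with $Z_0=0$ and $\dot Z_0=u$. By Proposition 3 with $\theta=0$ and $\sigma_0=\frac14$, we have $Z\in\mathcal X$, and the limit

$$
\mathcal A(u,g)=-\gamma^{-1}\lim_{t\to\infty}t^{1+\gamma}\dot Z_t
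$$

exists. For fixed $t$, the vector $\dot Z_t$ depends continuously on $(u,g)$. So the linear maps $\mathcal S$ and $\mathcal A$ are bounded, by the Banach–Steinhaus theorem. By causality, $\|\mathcal S(0,g)\|_{\mathcal X,T}\le C\|g\|_{\mathcal F,T}$ with $C$ independent of $T$.

Let $\mathcal G(X,\beta_0)$ be the right side of (2.4). For $Z\in\mathcal X$,

$$
|Z_t-Z_{t-\tau}|\lesssim\tau\langle t\rangle^{-3/4}\|Z\|_{\mathcal X,t}\le\tau^{1/4}\|Z\|_{\mathcal X,t}.
$$

We may therefore use (2.2) and the second bound in Lemma 1(ii). They show that $\mathcal G$ and its first two derivatives in $X$ are $O(\langle t\rangle^{-7/4})$, uniformly on bounded sets. Since $\mathcal G$ is affine in $\beta_0$, Taylor's formula shows that it is a $C^1$ map into $\mathcal F$. Equation (2.4) reads

$$
X=\mathcal S\big(v_0,\mathcal G(X,\beta_0)\big).\tag{6.1}
$$

Fix a datum in $\mathcal U$, with solution $X$, and put $\mathcal B=\partial_X\mathcal G(X,\beta_0)$. Since $|v_t|\lesssim\langle t\rangle^{-5/6}$, the same estimates improve to

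$$
|\mathcal BZ(t)|\lesssim\langle t\rangle^{-7/4-1/6}\|Z\|_{\mathcal X,t}.\tag{6.2}
$$

For $Y\in\mathcal X$, the Volterra equation $Z=Y+\mathcal S(0,\mathcal BZ)$ has a unique solution on every bounded interval. By (6.2), for $T\geq T_0$,

$$
\|Z\|_{\mathcal X,T}\le\|Y\|_{\mathcal X}+C\|Z\|_{\mathcal X,T_0}+CT_0^{-1/6}\|Z\|_{\mathcal X,T}.
$$

Taking $T_0$ large shows that $Z\in\mathcal X$. Thus $Z\mapsto Z-\mathcal S(0,\mathcal BZ)$ is an isomorphism of $\mathcal X$.

The implicit function theorem now solves (6.1) in $\mathcal X$ for all nearby data, with $C^1$ dependence. By uniqueness, these are the solutions of (2.1). So $\mathcal U$ is open, and $A=\mathcal A(v_0,\mathcal G(X,\beta_0))$ is $C^1$.

The zero datum gives $X\equiv0$, so $0\in\mathcal U$. This completes the proof of (b).

### Proof of (c)

Keep the datum fixed. For $g\in\mathcal F$, let $Z$ solve $\mathcal LZ=\mathcal BZ+g$ with zero initial values, and put

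$$
\ell(g)=\mathcal A(0,\mathcal BZ+g)=-\gamma^{-1}\lim_{t\to\infty}t^{1+\gamma}\dot Z_t .
$$

The map $\ell:\mathcal F\to\mathbb R^3$ is linear and bounded. The derivative of $A$ in the direction $(0,\zeta)\in\mathcal D$ is $\ell(h_\zeta(\cdot,X))$.

Let $\mathcal F_0=\{g\in\mathcal F:t^{7/4}g_t\to0\}$. By (2.2), $\mathcal F_0$ contains every $h_\zeta(\cdot,X)$. Since $\mathbb R^3$ is finite-dimensional, (c) follows from the next two lemmas.

**Lemma 6.** $\ell(\mathcal F_0)=\mathbb R^3$.

*Proof.* Given $e\in\mathbb R^3$, take a smooth $Z$ that vanishes near $0$ and equals $t^{-\gamma}e$ for $t\ge1$. Since $\int_0^\infty\tau f'\,d\tau=0$,

$$
m\ddot Z_t-\mathcal LZ(t)=\int_0^tf'(\tau)\big(Z_t-Z_{t-\tau}-\tau\dot Z_t\big)d\tau-\dot Z_t\int_t^\infty\tau f'(\tau)\,d\tau .
$$

For large $t$, the bracket is $O(\tau^2t^{-2})$. Also

$$
|f'(\tau)-\tfrac32\tau^{-5/2}|\lesssim\min(\tau^{-5/2},\tau^{-7/2}).
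$$

So replacing $f'$ by $\frac32\tau^{-5/2}$ costs $O(t^{-2})$. Replacing $Z_s$ by $s^{-\gamma}e$ for $s\le1$ then costs $O(t^{-5/2})$. What remains is a Beta integral, equal to

$$
\Big(-1-\tfrac32\mathrm B(-\tfrac32,1-\gamma)\Big)t^{-3/2-\gamma}e=\big(\Lambda(-\gamma)^{-1}-1\big)t^{-3/2-\gamma}e=0 .
$$

Hence $\mathcal LZ=O(t^{-2})$. By (6.2), $g=\mathcal LZ-\mathcal BZ$ lies in $\mathcal F_0$, and $\ell(g)=e$. ∎

**Lemma 7.** *The functions $t\mapsto h_\zeta(t,X_t)$, with $\zeta$ Schwartz, are dense in $\mathcal F_0$.*

*Proof.* A continuous functional on $\mathcal F_0$ is an $\mathbb R^3$-valued measure $\mu$ on $[0,\infty)$ with $\int\langle t\rangle^{-7/4}d|\mu|<\infty$. Suppose that $\mu$ annihilates all these functions. We must show that $\mu=0$.

Choose $k_0>0$ such that $\hat W(k)\ne0$ for $|k|<k_0$. Using both $\zeta$ and $i\zeta$, we get

$$
\int\nabla U_t\varphi(X_t)\cdot d\mu(t)=0\qquad\text{whenever }\hat\varphi\in C_c^\infty(0<|k|<k_0).
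$$

For a unit vector $\omega$, put $\mu_\omega=\omega\cdot\mu$ and

$$
\Phi(\lambda,t)=\exp\big(-i\lambda^2t/2+i\lambda\,\omega\cdot X_t\big).
$$

Let $\chi\in C_c^\infty(0<|\lambda|<k_0)$. Since $X$ is bounded, integration by parts shows that $\int\chi(\lambda)\Phi(\lambda,t)\,d\lambda$ decays rapidly in $t$, uniformly in $\omega$. Take $\hat\varphi$ to be a product of a radial and an angular function, and let the angular factor concentrate at $\omega$ or at $-\omega$. This gives

$$
\int\Big(\int\chi(\lambda)\Phi(\lambda,t)\,d\lambda\Big)d\mu_\omega(t)=0.\tag{6.3}
$$

The function $H(\lambda)=\int\Phi(\lambda,t)\,d\mu_\omega(t)$ is holomorphic in the two quadrants where $\operatorname{Re}\lambda\operatorname{Im}\lambda<0$. Near each nonzero real point it is $O(|\operatorname{Im}\lambda|^{-7/4})$. The integration by parts above is uniform as $\lambda$ approaches the real axis from these quadrants. So (6.3) says that the distributional boundary values of $H$ vanish on $(0,k_0)$ and on $(-k_0,0)$.

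A holomorphic function with polynomial growth near a real interval, and with zero boundary value there, vanishes identically [8, Theorem 3.1.15]. Hence $H=0$ in both quadrants.

Fix $s>0$ that is not an atom of $\mu$, and put

$$
H_s(\lambda)=\int_{[0,s)}\frac{\Phi(\lambda,t)}{\Phi(\lambda,s)}\,d\mu_\omega(t).
$$

This function is entire, of order at most two. With $v_{\max}=\sup|v|$,

$$
\Big|\frac{\Phi(\lambda,t)}{\Phi(\lambda,s)}\Big|\le\exp\Big((t-s)\operatorname{Re}\lambda\operatorname{Im}\lambda+v_{\max}|t-s||\operatorname{Im}\lambda|\Big).
$$

Along rays from $0$ on which $\operatorname{Re}\lambda\operatorname{Im}\lambda>0$, dominated convergence gives $H_s\to0$ at infinity. In the other two quadrants $H=0$, so $H_s$ equals minus the same integral over $(s,\infty)$. Thus $H_s\to0$ along rays there too.

Apply the Phragmén–Lindelöf principle in the sectors between the rays $\arg\lambda=\pi/8+j\pi/4$. Their opening is less than $\pi/2$, so $H_s$ is bounded. Hence $H_s\equiv0$, and in particular $\mu_\omega([0,s))=H_s(0)=0$.

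This holds for all $\omega$ and all but countably many $s$. Therefore $\mu=0$. ∎

So the derivative of $A$ is surjective at every point of $\mathcal U$. This proves (c) and completes the proof of the theorem. ∎

## References

1. J. Fröhlich, Z. Gang, A. Soffer, *Some Hamiltonian models of friction*, J. Math. Phys. 52 (2011), 083508; arXiv:1011.1283.
2. J. Fröhlich, Z. Gang, A. Soffer, *Friction in a model of Hamiltonian dynamics*, Comm. Math. Phys. 315 (2012), 401–444; arXiv:1110.6550.
3. J. Fröhlich, Z. Gang, *On the theory of slowing down gracefully*, arXiv:1205.5701.
4. D. Egli, Z. Gang, *Some Hamiltonian models of friction II*, arXiv:1108.5545.
5. J. Fröhlich, Z. Gang, *Emission of Cherenkov radiation as a mechanism for Hamiltonian friction*, arXiv:1311.6377.
6. T. Léger, *Scattering for a particle interacting with a Bose gas*, arXiv:1902.03012.
7. A. Komech, H. Spohn, M. Kunze, *Long-time asymptotics for a classical particle interacting with a scalar wave field*, Comm. Partial Differential Equations 22 (1997), 307–335.
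8. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
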